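\documentclass[12pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\Mat}{Mat}
\def\idd{{\operatorname{id}}}

\title[Growth of Lie and Jordan algebras: short proofs]{Short proofs of two theorems on the growth of Lie algebras and Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenfeld recently showed that all increasing, polynomially bounded functions occur as growth functions of Lie algebras, and that Jordan algebras have the same growth functions as associative algebras. We give short proofs of both theorems. The first is deduced from the Poincar\'e--Birkhoff--Witt theorem, applied to one fixed Lie algebra of linear growth. For the second, a direct construction of monomial algebras replaces both the Bell--Zelmanov theorem and the regularization that was needed to apply it.
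\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an algebra over a field $\Bbbk$, not necessarily associative, with a finite generating set $X$. Its \emph{growth function} $\gamma_A(n)$ is the dimension of the span of the products of at most $n$ elements of $X$. For non-decreasing functions $f,g$ on $\mathbb{N}=\{1,2,\dots\}$, write $f\preceq g$ if there are $C,D\in\mathbb{N}$ with $f(n)\leq Cg(Dn)$ for all $n$. If $f\preceq g\preceq f$, the two functions are \emph{bi-Lipschitz equivalent}, written $f\sim g$. The equivalence class of $\gamma_A$ does not depend on $X$. The \emph{inverse problem} for a class of algebras asks which equivalence classes arise.

\medskip

For associative algebras the answer is known. By Bergman's gap theorem \cite{Bergman}, growth is bounded, linear, or at least quadratic. Smoktunowicz and Bartholdi \cite{SB} realized each increasing submultiplicative function up to a polynomial factor, and Bell and Zelmanov \cite{BZ} obtained a full characterization in terms of the discrete derivative.

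\medskip

Lie algebras are subject neither to Bergman's gap nor to submultiplicativity. Greenfeld \cite{G} solved their inverse problem in the polynomial range, by the first of the two main theorems of his paper.

\begin{thm}[{\cite[Theorem~1.1]{G}}]\label{thm:Lie}
Over any field, each increasing, polynomially bounded $f\colon\mathbb{N}\to\mathbb{N}$ satisfies $f\sim\gamma_L$ for some finitely generated Lie algebra $L$.
\end{thm}

Our proof takes less than a page. The algebra it produces has three generators and is solvable of derived length at most three, whatever $f$ is.

\medskip

For Jordan algebras, Mart\'inez and Zelmanov proved a gap theorem \cite{MZ96} and asked whether any growth functions occur other than the associative ones \cite[Question~1]{MZ22}. The second main theorem of \cite{G} says that none do.

\begin{thm}[{\cite[Theorem~1.2]{G}}]\label{thm:Jordan}
Let $\operatorname{char}\Bbbk\neq2$. For a non-decreasing function $f\colon\mathbb{N}\to\mathbb{N}$, the following are equivalent:
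\begin{enumerate}
\item $f\sim\gamma_J$ for a finitely generated Jordan algebra $J$;
\item $f\sim\gamma_A$ for a finitely generated associative algebra $A$;
\item $f$ is bounded, or $f\sim n$, or $f\sim g$ for an increasing, submultiplicative function $g\colon\mathbb{N}\to\mathbb{N}$ with $g\succeq n^2$.
\end{enumerate}
\end{thm}

The proof in \cite{G} establishes a weak form of submultiplicativity for $\gamma_J$, regularizes this function three times, and then invokes the Bell--Zelmanov theorem. We show directly that weak submultiplicativity suffices to build an associative algebra (Theorem~\ref{thm:associative}). This construction also takes about a page, and it uses no result of \cite{BZ}.

\subsection*{Methodology and attribution}
Two ideas in our proof of Theorem~\ref{thm:Lie} come from \cite{G}: to take a semidirect product $H\ltimes M$, and to match the increments of $f$ along a geometric progression by discarding monomials. There $H$ is the image of a free Lie algebra in $\operatorname{End}_\Bbbk(M)$. It therefore depends on $f$, and much of the proof goes into choosing an exponent at each scale and bounding the growth of $H$. Here $H$ is fixed in advance and has linear growth, so that work disappears. Our $H$ is the familiar infinite-dimensional filiform algebra, whose enveloping algebra is Smith's example of intermediate growth \cite{Smith}.

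The proof of Theorem~\ref{thm:associative} borrows the doubling of sets of words from \cite{SB}, and the use of words with sparse occurrences of a letter from \cite{BZ,G}. What we add is to follow only a \emph{root} of $f$ at first, which leaves ample room in the estimates, and to recover $f$ afterwards.

The passage from $J$ to its multiplication algebra follows \cite[Section~4, Step~I]{G}. Lemma~\ref{lem:operators} is a weak form of a bound of Mart\'inez and Zelmanov \cite[Lemma~2]{MZ22}; see also \cite{Martinez}. We prove it by a classical skew-symmetry argument (cf.\ \cite{Jacobson}) and claim no novelty for it, nor for the matrix construction in Section~\ref{sec:Jordan}.

Apart from textbook material, the only result we quote is the gap theorem of \cite{MZ96}, stated below as Theorem~\ref{thm:gap}. It is quoted in \cite{G} as well. It serves only to handle Jordan algebras with $\gamma_J\not\succeq n^2$, and plays no part in Theorem~\ref{thm:Lie}.

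\section{Preliminaries}

As in \cite{G}, `increasing' means strictly increasing, so an increasing $f\colon\mathbb{N}\to\mathbb{N}$ satisfies $f(n)\geq n$. A function is \emph{submultiplicative} if $f(m+n)\leq f(m)f(n)$ for all $m,n$.

If an algebra is positively graded and generated by its finite-dimensional component of degree one, then its growth function with respect to a basis of that component is the sum of the dimensions of the components of degree at most $n$.

Words over a finite alphabet are non-empty. A set $\mathcal{X}$ of words is \emph{hereditary} if it contains all factors (contiguous subwords) of its members. The \emph{monomial algebra} $A_\mathcal{X}$ then has basis $\mathcal{X}$, the product of $u$ and $v$ being $uv$ if $uv\in\mathcal{X}$ and zero otherwise. Its growth function is $|\mathcal{X}_{\leq n}|$, where $\mathcal{X}_{\leq n}$ is the set of words in $\mathcal{X}$ of length at most $n$.

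\begin{fact}\label{fact}
Let $f,g$ be non-decreasing and let $b\geq2$ be an integer. If there are $C,D\in\mathbb{N}$ with $f(b^k)\leq Cg(Db^k)$ for all $k\geq0$, then $f\preceq g$.
\end{fact}

Indeed, for $n\leq b^k\leq bn$ we get $f(n)\leq Cg(Dbn)$.

\section{Lie algebras and associative algebras}

Throughout this section the field is arbitrary.

\subsection{Lie algebras of polynomial growth}
This subsection contains the proof of Theorem~\ref{thm:Lie}.

\medskip

\noindent\emph{Proof Sketch.}
The enveloping algebra $U$ below contains commuting elements $y_i$, one of each degree $i$. The products of $q$ of them with indices between $n$ and $2n$ give about $n^q$ monomials of degree $O(n)$, which is more than $f$ requires. Since the $y_i$ commute, left multiplication never removes a factor $y_i$ from a monomial. Hence we can keep as many monomials as we wish at each scale, independently of the other scales, and still obtain a module.

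\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
Let $H$ be the Lie algebra with basis $x,y_1,y_2,\dots$ and brackets
\[
[x,y_i]=y_{i+1},\qquad [y_i,y_j]=0.
\]
Grade it by $\deg x=1$ and $\deg y_i=i$. It is generated by $x,y_1$, and $\gamma_H(n)=n+1$. By the Poincar\'e--Birkhoff--Witt theorem, its enveloping algebra $U$ has a homogeneous basis consisting of the \emph{monomials}
\[
x^ay_{i_1}\cdots y_{i_r}\qquad(a,r\geq0,\quad i_1\leq\dots\leq i_r).
\]
As the $y_j$ commute, the left ideal $Uy_i$ is the span of the monomials containing $y_i$.

Choose $q\in\mathbb{N}$ with $f(n)=o(n^q)$, and put $b=2q$. For $k\geq0$, let $B_k$ be the set of monomials with $r\geq1$, $i_1\geq b^k$ and degree less than $b^{k+1}$. It contains all the monomials $y_{i_1}\cdots y_{i_q}$ with indices in $[b^k,2b^k)$. Hence, for all large $k$,
\[
|B_k|\geq b^{kq}/q!\geq f(b^{k+1}).
\]
List $B_k$ in order of non-decreasing degree. Let $S_k$ consist of its first $f(b^{k+1})-f(b^k)$ members, or of all of $B_k$ for the finitely many $k$ where it has fewer. Set
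\[
S=\{1,x,x^2,\dots\}\cup\bigcup_{k\geq0}S_k.
\]

\begin{claim}
The span $N$ of the monomials outside $S$ is a left ideal of $U$.
\end{claim}

Let $u\notin S$ be a monomial, let $i$ be the least index for which $u$ contains $y_i$, and let $b^k\leq i<b^{k+1}$. The elements $xu$ and $y_1u$ lie in $Uy_i$, so they are combinations of monomials $v$ that contain $y_i$ and have degree $\deg u+1$. Suppose that such a $v$ lies in $S$, say $v\in S_l$. Then $b^l\leq i\leq\deg v<b^{l+1}$, so $l=k$. Now $\deg u<\deg v<b^{k+1}$ shows that $u$ belongs to $B_k$ and precedes $v$ in the list. Thus $u\in S_k$, a contradiction. Since $x$ and $y_1$ generate $U$, the claim follows.

\smallskip

Therefore $M=U/N$ is a graded $H$-module with basis $S$, generated by $e=1+N$. Regard $M$ as an abelian Lie algebra and let $L=H\ltimes M$. Giving $u\in S$ the degree $\deg u+1$ makes $L$ a graded Lie algebra, generated by the basis $x,y_1,e$ of its component of degree one. The members of $S_j$ have degrees in $[b^j,b^{j+1})$ as elements of $U$, so
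\[
\gamma_L(b^k)=\gamma_H(b^k)+\bigl|\{u\in S:\deg u<b^k\}\bigr|
=(b^k+1)+b^k+\sum_{j<k}|S_j|.
\]
The last sum telescopes, up to a bounded error, and we get
\[
\gamma_L(b^k)=f(b^k)+2b^k+O(1).
\]
As $f(n)\geq n$, Fact~\ref{fact} gives $\gamma_L\sim f$.
\end{proof}

Since $M$ is an abelian ideal and $H$ is metabelian, $L$ has derived length at most three.

\subsection{Associative algebras}
The next theorem takes the place of the Bell--Zelmanov theorem in our proof of Theorem~\ref{thm:Jordan}.

\begin{thm}\label{thm:associative}
Let $f\colon\mathbb{N}\to\mathbb{N}$ be non-decreasing, with $f\succeq n^2$. Suppose that for some $C\in\mathbb{N}$,
\begin{equation}\label{eq:weak}
f(mn)\leq f(n)^{Cm}\qquad\text{for all }m,n\in\mathbb{N}.
\end{equation}
Then $f\sim\gamma_A$ for some finitely generated monomial algebra $A$.
\end{thm}

\noindent\emph{Proof Sketch.}
We build sets $W_k$ of words of length $2^{k+1}$, whose sizes follow a root of $f(2^k)$. They are so small that short factors of their products are few. Yet products of a fixed number $q$ of words from $W_k$ are plentiful, and we keep as many factors of these as $f$ requires.

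\begin{proof}
Multiplying $f$ by a positive integer preserves \eqref{eq:weak}, so we may assume that $f(n)\geq n^2$ for all $n$.

\smallskip
\noindent\emph{Step I: the sets $W_k$.}
Put $q=6C$ and
\[
c_0=\lceil f(1)^{1/6}\rceil,\qquad c_k=\min\bigl\{c_{k-1}^2,\ \lceil f(2^k)^{1/6}\rceil\bigr\}\quad(k\geq1).
\]
By induction, $c_k=\lceil f(2^j)^{1/6}\rceil^{2^{k-j}}$ for some $j\leq k$, so $c_k^q\geq f(2^j)^{C2^{k-j}}$. Using \eqref{eq:weak} and the definition of $c_k$, we obtain
\begin{equation}\label{eq:c}
c_k^q\geq f(2^k),\qquad c_k^3\leq8f(2^k)^{1/2}.
\end{equation}

Take a finite alphabet $X$ with at least $c_0$ letters, including two distinct letters $x,y$. Call $k\geq 0$ \emph{sparse} if $c_k\leq2^k$. We define a set $W_k$ of $c_k$ words of length $2^{k+1}$. If $k$ is sparse, let
\[
W_k=\{x^ayx^{2^{k+1}-a-1}:0\leq a<c_k\}.
\]
Otherwise, let $W_k$ be any subset of size $c_k$ of $W_{k-1}W_{k-1}$ (of $X^2$, if $k=0$). This is possible since $c_k\leq c_{k-1}^2$.

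\smallskip
\noindent\emph{Step II: short factors are few.}
Let $F_k$ be the set of factors of length at most $2^k$ of products of words from $W_k$. The set $\mathcal{K}=\bigcup_kF_k$ is hereditary. We claim that
\begin{equation}\label{eq:K}
|\mathcal{K}_{\leq2^k}|\leq34f(2^k).
\end{equation}
Given $w\in\mathcal{K}_{\leq2^k}$, take the least $j$ with $w\in F_j$.

Suppose that $j$ is sparse. In a product of words from $W_j$, the positions of any two letters $y$ differ by more than $2^j$. So $w$ is a word in $x,y$ with at most one $y$. There are at most $2\cdot4^k\leq2f(2^k)$ such words of length at most $2^k$.

Suppose that $j$ is not sparse. Then $j\leq k$, for otherwise $W_j\subseteq W_{j-1}W_{j-1}$ would give $w\in F_{j-1}$. A member of $F_j$ is determined by a word in $W_jW_j$, a starting position in the first half of that word, and a length. Since $2^j<c_j$, \eqref{eq:c} gives
\[
|F_j|\leq c_j^2\cdot2^{j+1}\cdot2^j\leq2^{j+1}c_j^3\leq2^{j+4}f(2^j)^{1/2}.
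\]
The sum over the non-sparse $j\leq k$ is at most $2^{k+5}f(2^k)^{1/2}\leq32f(2^k)$. This proves \eqref{eq:K}.

\smallskip
\noindent\emph{Step III: filling up to $f$.}
Let $Z_k$ be the set of factors of products of $q$ words from $W_k$. It is hereditary, and $|Z_k|\geq c_k^q\geq f(2^k)$. Starting with $T_{-1}=\emptyset$, form $T_k$ from $T_{k-1}$ by repeatedly adjoining a shortest word of $Z_k$ that is not yet present, until $|T_k|=f(2^k)$. Each $T_k$ is hereditary, because a word is adjoined only when all of its proper factors are present. So
\[
\mathcal{X}=\mathcal{K}\cup\bigcup_{k\geq0}T_k
\]
is hereditary too. Let $A=A_\mathcal{X}$.

The words of $T_k$ have length at most $q2^{k+1}$, whence $f(2^k)\leq\gamma_A(q2^{k+1})$. On the other hand, a word of length at most $2^k$ adjoined at a stage $j>k$ lies in $F_j\subseteq\mathcal{K}$. Thus $\mathcal{X}_{\leq2^k}\subseteq\mathcal{K}_{\leq2^k}\cup T_k$, and $\gamma_A(2^k)\leq35f(2^k)$ by \eqref{eq:K}. By Fact~\ref{fact}, $\gamma_A\sim f$.
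\end{proof}

\section{Jordan algebras}\label{sec:Jordan}

We now assume that $\operatorname{char}\Bbbk\neq2$ and prove Theorem~\ref{thm:Jordan}.

\medskip

\noindent\emph{Proof Sketch.}
The multiplication operators of a Jordan algebra generate an associative algebra, which has submultiplicative growth. That growth lies between a constant multiple and a fixed power of the growth of the Jordan algebra. Condition \eqref{eq:weak} tolerates such a loss, so Theorem~\ref{thm:associative} applies at once.

\medskip

Let $J$ be a Jordan algebra generated by a set $X$ of $d$ non-zero elements. A \emph{monomial} is now a formal bracketed product of generators, and its degree is the number of factors. Let $J_n$ be the span in $J$ of the monomials of degree at most $n$, and let $L_a$ denote multiplication by $a$. We use two standard linearizations of the Jordan identity \cite[Chapter~I]{Jacobson}:
\begin{gather}
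[L_{ab},L_c]=[L_a,L_{bc}]+[L_b,L_{ac}],\label{eq:J1}\\
L_{(ab)c}+L_aL_cL_b+L_bL_cL_a=L_{ab}L_c+L_{bc}L_a+L_{ac}L_b.\label{eq:J2}
\end{gather}
Let $E_n$ be the span of the operators
\begin{equation}\label{eq:P}
P=L_{a_1}\cdots L_{a_r},\qquad a_i\text{ monomials},\quad\textstyle\sum_i\deg a_i\leq n,
\end{equation}
including $\idd$ for $r=0$. Since $J$ is commutative, $J_n\subseteq E_n(\Bbbk X)$, where $\Bbbk X$ is the span of $X$. When $\deg a\geq3$, identity \eqref{eq:J2} rewrites $L_a$ in terms of multiplications by monomials of smaller degree, and it preserves the total degree. So $E_n$ is spanned by those operators \eqref{eq:P} in which every $a_i$ has degree at most two. Hence
\begin{equation}\label{eq:E}
\gamma_J(n)\leq d\dim E_n,\qquad E_n\subseteq(E_2)^n\subseteq E_{2n}.
\end{equation}

\begin{lem}\label{lem:operators}
For all $n$, we have $\dim E_n\leq(\gamma_J(n)+1)^{6d+2}$.
\end{lem}

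\begin{proof}
Each $L_{a_i}$ in \eqref{eq:P} lies in the space $\Bbbk\,\idd+\{L_a:a\in J_n\}$, of dimension at most $\gamma_J(n)+1$. It is therefore enough to show that the operators \eqref{eq:P} with $r\leq6d+2$ span $E_n$.

Call a monomial \emph{long} if its degree is at least two. The \emph{type} of an expression \eqref{eq:P} is $(r,s)$, where $s$ is the number of long $a_i$. Order the types lexicographically, fix $P$, and work modulo the span of the expressions \eqref{eq:P} of smaller type. Two rules hold for $P$ and for all its rearrangements.
\begin{enumerate}
\item[(i)] Interchanging $a_i$ and $a_{i+2}$ changes the sign. This follows from \eqref{eq:J2}, in which the other terms have fewer than three factors.
\item[(ii)] Interchanging $a_i$ and $a_{i+1}$ has no effect if both are long. Indeed, by \eqref{eq:J1} and induction on $\deg u$, a commutator $[L_u,L_v]$ is a combination of commutators $[L_x,L_w]$ with $x\in X$ and $1+\deg w=\deg u+\deg v$. These involve at most one long monomial.
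\end{enumerate}

Suppose that $r>6d+2$. If some generator occupies two positions of the same parity, then interchanging them takes an odd number of moves (i), so $P\equiv-P$. Otherwise at most $2d$ of the $a_i$ are generators. The remaining ones, more than $2(2d+1)$ in number, form at most $2d+1$ runs, so three consecutive $a_i$ are long. Reversing their order changes the sign by (i) and has no effect by (ii), so again $P\equiv-P$. In both cases $P\equiv0$, and induction on the type finishes the proof.
\end{proof}

Here is the gap theorem that we quote.

\begin{thm}[Mart\'inez--Zelmanov \cite{MZ96}]\label{thm:gap}
A finitely generated Jordan algebra $J$ over a field of characteristic different from two satisfies $\gamma_J(n)=O(n)$ or $\gamma_J(n)\succeq n^2$.
\end{thm}

The statement in \cite{MZ96} is phrased in terms of Gelfand--Kirillov dimension. That its proof yields the form above is recorded in \cite[Section~4, Step~II]{G}, and we rely on it in the same form as that paper does.

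\begin{proof}[Proof of Theorem~\ref{thm:Jordan}]
$(1)\Rightarrow(3)$. Let $J$ be as above (the zero algebra needs no discussion). If $J_{n+2}=J_n$ for some $n$, then $J_n$ is invariant under $E_2$, and \eqref{eq:E} shows that it is invariant under all multiplications, so $J_n=J$. Thus $\gamma_J$ is either bounded or at least $n/2$. By Theorem~\ref{thm:gap}, it remains to treat the case $\gamma_J\succeq n^2$.

Put $h(n)=\gamma_J(2n)+1$, so that $h\sim\gamma_J$ and $h\geq2$. By \eqref{eq:E},
\[
E_{2mn}\subseteq\bigl((E_2)^n\bigr)^{2m}\subseteq(E_{2n})^{2m}.
\]
Together with \eqref{eq:E} and Lemma~\ref{lem:operators}, this gives
\[
h(mn)\leq1+d(\dim E_{2n})^{2m}\leq1+d\,h(n)^{(12d+4)m}\leq h(n)^{(13d+4)m}.
\]
Theorem~\ref{thm:associative} now provides an associative algebra $A$ with $\gamma_A\sim h\sim\gamma_J$. Adjoin a unit to $A$ and include it among the generators. The resulting growth function $g=\gamma_A+1$ is submultiplicative, and it is increasing because $A$ is infinite-dimensional. So (3) holds.

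\smallskip

$(3)\Rightarrow(2)$. The algebras $\Bbbk$ and $\Bbbk[t]$ have bounded and linear growth. A submultiplicative function satisfies \eqref{eq:weak} with $C=1$, so the remaining case is covered by Theorem~\ref{thm:associative}.

\smallskip

$(2)\Rightarrow(1)$. After adjoining a unit, we may assume that $A$ is generated by a finite set $X$ containing $1$. Equip $\Mat_3(A)$ with the Jordan product $u\circ v=\frac12(uv+vu)$, and let $J$ be the Jordan subalgebra generated by the matrices $xe_{ij}$ with $x\in X$ and $i\neq j$. For distinct $i,j,l$ we have
\[
(ae_{ij})\circ(be_{jl})=\tfrac12\,ab\,e_{il}.
\]
By induction on $n$, it follows that $we_{il}\in J_n$ whenever $i\neq l$ and $w$ is a product of $n$ elements of $X$. Conversely, the entries of a matrix in $J_n$ lie in the span of such products. Hence $\gamma_A\leq\gamma_J\leq9\gamma_A$.
\end{proof}

\subsection*{On the notion of equivalence}
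The characterization in \cite{BZ} holds for a finer equivalence relation, in which the argument of a function may be rescaled but its values may not. Theorem~\ref{thm:associative} does not recover that finer statement. In fact, its conclusion fails for the finer relation, even for submultiplicative functions \cite{GaApp}. Theorems~\ref{thm:Lie} and~\ref{thm:Jordan} are stated in \cite{G} for the relation $\sim$, which is the one used here.

\end{document}
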